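\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}
\title{The optimal error term for CM points on the reduction of the Drinfeld modular curve}
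\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarado and P\'erez-Pi\~na proved that rank $2$ CM Drinfeld modules of discriminant $D$ equidistribute on the analytic reduction of the Drinfeld modular curve with error $O(|D|^{-1/4+\varepsilon})$. We determine the maximal order of this error, in every characteristic. On a fixed component the optimal $\varepsilon$ is $(\log 2+o(1))/(2\log\log|D|)$, and explicit fundamental discriminants attain it. We also prove matching upper and lower bounds when the component moves with $D$, and find the exact range of components in which the asymptotic formula holds.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the speed at which CM Drinfeld modules of rank $2$ spread over the rigid-analytic reduction of the Drinfeld modular curve. We compute how far the proportion of them on a given component can be from its limit. The analogous question for elliptic curves is a useful point of comparison, so we begin there.

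By a theorem of Duke \cite{Duke}, the CM points of fundamental discriminant $D$ equidistribute on the modular surface as $|D|\to\infty$. The Weyl sums are governed by values of $L$-functions on the critical line, and the Lindel\"of hypothesis bounds them by $|D|^{-1/4+\varepsilon}$. The true size of such a factor $|D|^\varepsilon$ is a delicate matter. For instance, Chandee and Soundararajan \cite{CS} deduced from the Riemann hypothesis that $\log|\zeta(\frac12+it)|\le(\frac{\log2}{2}+o(1))\log t/\log\log t$, while the maximum is conjectured to be far smaller \cite{FGH}.

Over function fields, the analogue of this bound is a theorem of Bucur, Costa, David, Guerreiro and Lowry-Duda \cite[Theorem 5.1]{BCDGL} and of Florea \cite{Florea}. Shende and Tsimerman \cite[Theorem 1.1]{ST} proved a version of Duke's theorem for rank $2$ bundles on the projective line. Alvarado and P\'erez-Pi\~na \cite{AP} found the limit distribution of CM Drinfeld modules on the analytic reduction, for arbitrary orders in odd characteristic, with error $|D|^{-1/4+\varepsilon}$. Saettone \cite{Saettone} then proved equidistribution on Drinfeld--Stuhler curves of any level and characteristic, again by means of Lindel\"of-type bounds. We are not aware of an earlier lower bound for the error in \cite{AP}, or of an estimate that is sharp as the component varies.

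Let $q$ be any prime power, $A=\F_q[T]$, $k=\F_q(T)$ and $k_\infty=\F_q((T^{-1}))$. Let $\C_\infty$ be a completed algebraic closure of $k_\infty$, with $|T|=q$. Drinfeld $A$-modules of rank $2$ over $\C_\infty$ are classified by $\Gamma\backslash\Omega$, where $\Gamma=\mathrm{PGL}_2(A)$ and $\Omega=\C_\infty\smallsetminus k_\infty$. The analytic reduction of this curve is a chain of irreducible components $C_0,C_1,\dots$. We say that a CM Drinfeld module has \emph{height} $n$ if its reduction lies on $C_n$ and on no other component, and height $n+\frac12$ if it reduces to $C_n\cap C_{n+1}$.

Let $K\subseteq\C_\infty$ be an imaginary quadratic extension of $k$. We call $K$ \emph{inert} or \emph{ramified} according to the behaviour of $\infty$. Put $\kappa=2$ if $K=\F_{q^2}(T)$, and $\kappa=1$ otherwise. Define the \emph{degree} $d=d(\OO)$ of an $A$-order $\OO\subseteq K$ by
\[q^d=\min\{|x|^2: x\in\OO\smallsetminus A\}.\]
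For odd $q$ we have $\OO=A[\sqrt D]$ and $d=\deg D$, and we write $|D|=q^d$ in all characteristics. Let $\CM(\OO)$ be the set of classes of rank $2$ Drinfeld modules with endomorphism ring $\OO$. Let $h=h(\OO)$ be its cardinality and $\NN(\OO,y)$ the number of its elements of height $y$. A number $y\ge0$ is \emph{admissible} if
\[j:=d/2-y\]
belongs to $\kappa\Z$. All heights that occur are admissible and at most $d/2$, so $j$ is the distance to the last point of the chain that $\CM(\OO)$ reaches. For admissible $y$ set
\[\Delta(\OO,y)=\frac{\NN(\OO,y)}{h(\OO)}-\mu_K(y),\qquad
\mu_K(y)=\begin{cases}
\kappa(q-1)/(2q)&K\text{ inert},\ y=0,\\
\kappa(q^2-1)/(2q^{y+1})&K\text{ inert},\ y\ge1,\\
(q-1)/q^{y+1/2}&K\text{ ramified}.
\end{cases}\]
Theorems A, B and C of \cite{AP} state that $\Delta(\OO,y)\ll_{y,\varepsilon}|D|^{-1/4+\varepsilon}$ for odd $q$.

Our first theorem shows that the maximal order of $\Delta$ is given by the function
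\[\Theta_c(d,y)=|D|^{-1/4}\,q^{-y/2}\binom{d}{j}^{1/(2\log_qd+c)}\]
with $c$ bounded.

\begin{maintheorem}\label{thmA}\hfill
\begin{enumerate}
\item There is $c=c(q)>0$ such that, for every order $\OO$ of sufficiently large degree $d$ and every admissible $y\le d/2-d^{1/3}$,
\[|\Delta(\OO,y)|\le\Theta_{-c}(d,y).\]
\item Let $K/k$ be separable. There is $c=c(K)>0$ such that, for every sufficiently large $d\equiv d(\OO_K)\pmod 2$ and every admissible $y\le d/2-d^{1/3}$, some order $\OO\subseteq K$ of degree $d$ satisfies
\[|\Delta(\OO,y)|\ge\Theta_{c}(d,y).\]
\end{enumerate}
\end{maintheorem}

The congruence in (2) is satisfied by the degree of every order of $K$. The orders constructed for (2) have conductors with many prime factors. However, the same size is reached by maximal orders, and at all heights simultaneously.

\begin{maintheorem}\label{thmB}
Let $m$ be a sufficiently large power of $2$ and $Q=q^m$. Let $K=k(x)$ be defined by one of the equations
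\begin{align*}
x^2&=T^Q+T,& x^2&=\nu(T^{Q+1}+1)&&(q\text{ odd},\ \nu\in\F_q\text{ a non-square}),\\
x^2+x&=T^{Q+1},& x^2+x&=T^{-Q-1}+\nu&&(q\text{ even},\ \mathrm{Tr}_{\F_q/\F_2}\nu=1).
\end{align*}
The fields on the left are ramified and those on the right are inert. With $d=d(\OO_K)$ we have, uniformly for all admissible $y\le d/2$,
\[|\Delta(\OO_K,y)|=d^{O(1)}\,\Theta_0(d,y).\]
\end{maintheorem}

For fixed $y$ we have $\binom dj=2^dd^{O(1)}$. This gives the optimal form of the theorems of \cite{AP}.

\begin{corollary}\label{fixed}
Fix $y$. For the orders of large degree for which $y$ is admissible,
\[|\Delta(\OO,y)|\le|D|^{-1/4}\exp\left(\frac{\log2}{2}\,\frac{\log|D|}{\log\log|D|}+O\left(\frac{\log|D|}{(\log\log|D|)^2}\right)\right).\]
The reverse inequality, with another implied constant, holds for infinitely many maximal orders. In any fixed separable $K$, it holds for some order of each large degree $d\equiv d(\OO_K)\pmod2$ for which $y$ is admissible. Thus neither $1/4$ nor $\frac{\log 2}{2}$ can be improved in any of the three cases treated in \cite{AP}.
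\end{corollary}

The last result follows the relative error to the end of the chain.

\begin{maintheorem}\label{thmC}
Let $y$ be admissible, and suppose that $u:=j/(2\log_qd)\ge2$.
\begin{enumerate}
\item There is $c=c(q)>0$ such that every order $\OO$ of sufficiently large degree $d$ satisfies
\[\frac{|\Delta(\OO,y)|}{\mu_K(y)}\le\left(\frac{c}{u\log u}\right)^{u}.\]
\item Let $K/k$ be separable. There is $c=c(K)>0$ such that, for every sufficiently large $d\equiv d(\OO_K)\pmod2$ and every such $y$, the reverse inequality holds for some order $\OO\subseteq K$ of degree $d$.
\end{enumerate}
Consequently, $\NN(\OO,y)\sim\mu_K(y)h(\OO)$ holds as $d\to\infty$, uniformly for all orders and all admissible $y\le d/2-\omega(d)\log d$, if and only if $\omega(d)\to\infty$.
\end{maintheorem}

This threshold is the counterpart of the one found by Granville and Soundararajan \cite{GS} for short character sums under the generalized Riemann hypothesis.

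\begin{remark}
For odd $q$, square-free $D$ and fixed $y$, an upper bound with the constant $\frac{\log2}{2}+o(1)$ can be extracted from the proof in \cite{AP} by keeping the explicit form of \cite[Theorem 5.1]{BCDGL}. What is added here are the lower bounds, the same constant for all orders, and the sharp dependence on $y$. For maximal orders we prove optimality only along the sparse sequence of degrees in Theorem \ref{thmB}. We do not know the largest error among maximal orders of an arbitrary degree.
\end{remark}

\subsection*{Overview of the article}
We work directly with the zeta function of $\OO$, in place of the spectral decomposition used in \cite{AP}. In Section \ref{Sred} we identify $h\Delta(\OO,y)$ with a single Laurent coefficient of a rational function. For maximal orders, this relation between heights and zeta functions underlies the argument of \cite{ST}.

Section \ref{Szeta} contains the upper bounds. The Euler factors at the conductor satisfy a Riemann hypothesis, so the field and the conductor can be handled together. We then apply Cauchy's estimate on a circle adapted to $y$. Near the end of the chain this loses a power of $\log d$, which we recover from the positivity of the coefficients of the zeta function.

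In Section \ref{Sfund} we prove Theorem \ref{thmB}. The curves that appear there are classical examples attaining the Weil bound. The idea of testing a bound that comes from the Riemann hypothesis on such supersingular objects is familiar from Ulmer's work on ranks \cite{Ulmer}. In Section \ref{Sgen} we obtain the remaining lower bounds from products of inert primes, as in the classical determination of the maximal order of the divisor function. The difficulty there is cancellation in the prescribed coefficient, and we exclude it by comparing three conductors of the same degree.

Implied constants depend only on $q$, except in Section \ref{Sgen}, where they may depend on $K$. We write $L=2\log_qd$, and the letter $P$ denotes a monic irreducible polynomial.

\section{Reduction of CM Drinfeld modules}\label{Sred}

\subsection{Lattices and heights}
Analytic uniformization identifies $\CM(\OO)$ with the group $\Cl(\OO)$ of classes of invertible $\OO$-ideals; see \cite[Section 7.5]{Papikian}. Put $|z|_i=\min_{a\in k_\infty}|z-a|$. Every $\Gamma$-orbit in $\Omega$ contains a point with $|z|=|z|_i\ge1$ \cite[Proposition 6.5]{Gekeler}. Such a point reduces to $C_n$ alone if $|z|=q^n$, and to $C_n\cap C_{n+1}$ if $q^n<|z|<q^{n+1}$; see \cite[Section 1]{GR}, or \cite[Section 2]{AP}.

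Hence every $A$-lattice $\afrak\subseteq K$ of rank $2$ has a basis $\omega_1,\omega_2$, with $|\omega_i|=q^{s_i}$ and $s_1\le s_2$, such that
\begin{equation}\label{orth}
|a\omega_1+b\omega_2|=\max\{|a\omega_1|,|b\omega_2|\}\qquad(a,b\in k_\infty).
\end{equation}
The corresponding Drinfeld module has height $s_2-s_1$. The group $|K^\times|$ is $q^{\Z}$ for inert $K$ and $q^{\frac12\Z}$ for ramified $K$. By \eqref{orth}, the height therefore lies in $\Z$ in the first case and in $\frac12+\Z$ in the second. For $\afrak\subseteq\OO$ we write $\deg\afrak=\dim_{\F_q}\OO/\afrak$.

\begin{lemma}\label{count}
If $q^s\in|K^\times|$ and $s\ge s_2-1$, then
\[\#\{x\in\afrak:|x|\le q^s\}=\begin{cases}q^{2s-s_1-s_2+2}&K\text{ inert},\\ q^{2s-s_1-s_2+3/2}&K\text{ ramified}.\end{cases}\]
If $\afrak\subseteq\OO$, then $s_1+s_2=d/2+\deg\afrak$.
\end{lemma}

\begin{proof}
By \eqref{orth} the cardinality is $q^{\lfloor s-s_1\rfloor+\lfloor s-s_2\rfloor+2}$, which is the first claim. For large $s$, the group $\{x\in\OO:|x|\le q^s\}$ surjects onto $\OO/\afrak$. So $[\OO:\afrak]$ is the quotient of the two cardinalities, and it remains to treat $\afrak=\OO$. Here $s_1=0$, because $1\in\OO$ and $|x|^2=|\mathrm{Nm}_{K/k}x|\ge1$ for non-zero $x\in\OO$. If $s_2=0$, then $d=0$. If $s_2>0$, then $\omega_1\in\F_q^\times$, and \eqref{orth} gives $s_2=d/2$.
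\end{proof}

In particular, $\deg(x\OO)=2\log_q|x|$ and $d(A+f\OO_K)=d(\OO_K)+2\deg f$. The only order of degree $0$ is $\F_{q^2}[T]$, and $\OO^\times=\F_q^\times$ when $d>0$. If $\kappa=1$ and $K$ has genus $g$, comparison with the Riemann--Roch theorem gives $d(\OO_K)=2g+2$ for inert $K$ and $d(\OO_K)=2g+1$ for ramified $K$.

\subsection{The error as a Laurent coefficient}
Let
\[Z(t)=Z_\OO(t)=\sum_{\bfrak}t^{\deg\bfrak},\qquad G(t)=(1-qt^2)Z(t)=\sum_{n\ge0}a_nt^n,\]
where $\bfrak$ runs over the invertible ideals contained in $\OO$. Call $\bfrak$ \emph{primitive} if it is not contained in $P\OO$ for any $P$. Every $\bfrak$ is uniquely the product of a monic polynomial and a primitive ideal, so $a_n$ counts the primitive ideals of degree $n$. Put $a_n=0$ for $n<0$.

\begin{proposition}\label{laurent}
Let $d>0$. Define $b_n=0$ for $n\in\Z\smallsetminus\kappa\Z$, and for $n\in\kappa\Z$ define
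\[b_n=\begin{cases}\frac{\kappa}{2}h\,(q^2-1)\,q^{n-d/2-1}&K\text{ inert},\\ h\,(q-1)\,q^{n-d/2-1/2}&K\text{ ramified}.\end{cases}\]
Then $a_n=b_n$ for $n>d$. The function $G$ is rational, and its Laurent expansion in $|t|>1/q$ is
\[G(t)=\sum_{n\le d}\epsilon(n)t^n,\qquad \epsilon(n)=a_n-b_n.\]
For admissible $y$, we have $\epsilon(j)=h\Delta(\OO,y)$ if $y>0$, and $\epsilon(j)=(q+1)h\Delta(\OO,y)$ if $y=0$.
\end{proposition}

\begin{proof}
Let $\afrak\subseteq\OO$ be invertible, of height $y'$. The integral ideals in the class of $\afrak^{-1}$ are the $x\afrak^{-1}$ with $x\in(\afrak\smallsetminus\{0\})/\F_q^\times$. Such an ideal has degree $2\log_q|x|-\deg\afrak$, and it is primitive exactly when $x$ is a primitive vector of $\afrak$. By Lemma \ref{count}, the vector $\omega_1$ gives degree $d/2-y'$, so $y'\le d/2$. A primitive vector outside $\F_q^\times\omega_1$ has $|x|\ge|\omega_2|$, and gives degree at least $d/2+y'$. If $y'=0$, there are $q^2-1$ shortest vectors. Summing over the classes, we obtain $a_j=\NN(\OO,y)$ for $y>0$ and $a_j=(q+1)\NN(\OO,0)$ for $y=0$.

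Now let $n\ge d-1$. If $K$ is ramified, Lemma \ref{count} shows that each class contains $q^{n-d/2+1/2}$ integral ideals of degree $n$. If $K$ is inert, the degree modulo $2$ is a homomorphism on $\Cl(\OO)$, and each class of the parity of $n$ contains $(q+1)q^{n-d/2}$ integral ideals of degree $n$. This homomorphism is trivial when $\kappa=2$. It is surjective when $\kappa=1$, since $K$ then has primes of arbitrarily large odd degree. Multiplying by $1-qt^2$, we get $a_n=b_n$ for $n>d$.

Thus $G$ is the polynomial $\sum_{n=0}^d(a_n-b_n)t^n$ plus the geometric series $\sum_{n\ge0}b_nt^n$. The continuation of the latter to $|t|>1/q$ is $-\sum_{n<0}b_nt^n$. Finally, $b_j=h\mu_K(y)$ for $y>0$, and $b_j=(q+1)h\mu_K(0)$ for $y=0$.
\end{proof}

\section{Zeta functions of orders and the upper bounds}\label{Szeta}

\subsection{Euler factors at the conductor}
Write $\OO=A+f\OO_K$. Invertible ideals are the locally principal ones, so $Z$ has an Euler product $\prod_PZ_P$. For orders in quadratic number fields, the location of the zeros in the next lemma goes back to Kaneko \cite{Kaneko}.

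\begin{lemma}\label{local}
Let $P\mid f$ and $w=(\sqrt q\,t)^{\deg P}$.
\begin{enumerate}
\item The quotient $R_P$ of $Z_P$ by the corresponding factor for $\OO_K$ is a polynomial in $w$ with constant term $1$, whose zeros lie on $|w|=1$.
\item We have $\log Z_P=\sum_{l\ge2}\gamma_lw^l$ with $|\gamma_l|\le2\pi$.
\item If $P$ is inert in $K$ and $P^2\nmid f$, then $R_P=1+|P|\,t^{2\deg P}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=1,-1,0$ when $P$ is split, inert or ramified, respectively. Put $b=|P|^{-1/2}$ and $E(w)=(1-bw)(1-\eta bw)$. Let $A_P$ be the completion of $A$ at $P$, let $\OO_n=A_P+P^n(\OO_K\otimes A_P)$, and let $Z_n$ be the Euler factor attached to $\OO_n$. Then $Z_0=1/E$. For $n\ge1$, the ring $\OO_n$ is local with maximal ideal $P\OO_{n-1}$, and $[\OO_0^\times:\OO_n^\times]=|P|^{n-1}(|P|-\eta)$. Separating the unit ideal from the other principal ideals gives
\[Z_n=1+[\OO_{n-1}^\times:\OO_n^\times]\,b^2w^2Z_{n-1}.\]
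Therefore $Z_1=(1-(1+\eta)bw+w^2)/E$, which proves (3), and $Z_n=1+w^2Z_{n-1}$ for $n\ge2$. By induction,
\[Z_n=\frac{1-\varphi(w)}{1-w^2},\qquad\varphi(w)=w^{2n}\frac{(w-b)(w-\eta b)}{(1-bw)(1-\eta bw)}\qquad(n\ge1).\]
The function $\varphi$ is a Blaschke product, and $|\varphi(w)|\le|w|^2$ for $|w|<1$. Hence $\log Z_n$ is holomorphic in the unit disc, vanishes to order at least $2$ at the origin, and has imaginary part bounded by $\pi$. This gives (2). The identity $(1-w^2)R_P=E(w)-w^{2n+2}E(1/w)$ shows that $R_P$ is a polynomial whose set of zeros is stable under $w\mapsto1/w$. It has no zero with $|w|<1$, so (1) follows.
\end{proof}

\begin{proposition}\label{factor}
Let $d\ge3$. We have $Z(t)=W(t)F(t)$, where
\[W(t)=\frac1{1-qt},\qquad\frac{1+t}{1-qt},\qquad\frac1{1-q^2t^2}\]
when $K$ is ramified, inert with $\kappa=1$, or inert with $\kappa=2$, respectively, and
\[F(t)=\prod_{i=1}^M(1-\sqrt q\,\alpha_it),\qquad M\le d,\qquad|\alpha_i|=1.\]
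The power sums $p_n=\sum_i\alpha_i^n$ satisfy $|p_n|\ll\min\{q^{n/2},d\}$. Moreover, $h\asymp q^{d/2}F(1/q)$ and $F(1/q)=(\log d)^{O(1)}$.
\end{proposition}

\begin{proof}
For $\OO_K$ the factorization is Weil's Riemann hypothesis for $K$ \cite{Rosen}, after removal of the Euler factor at infinity. Lemma \ref{local}(1) extends it to $\OO$. Proposition \ref{laurent} gives $G(t)=O(|t|^d)$ as $t\to\infty$, so $M\le d$, and hence $|p_n|\le d$.

Consider the coefficient of $t^n$ in $\log Z$. The primes not dividing $f$ contribute at most $\frac2n\sum_{\deg P\mid n}\deg P=2q^n/n$ in absolute value. By Lemma \ref{local}(2), a prime dividing $f$ contributes at most $2\pi q^{n/2}$, and it contributes only if $\deg P\le n/2$. There are $O(q^{n/2}/n)$ such primes. The coefficient is therefore $O(q^n/n)$, as is that of $\log W$. Their difference is $-p_nq^{n/2}/n$, so $|p_n|\ll q^{n/2}$.

The estimate for $h$ follows by computing the residue of $G$ at $1/q$ from Proposition \ref{laurent}. Finally, $|\log F(1/q)|\le\sum_n|p_n|q^{-n/2}/n\ll\log\log d$.
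\end{proof}

By Propositions \ref{laurent} and \ref{factor}, for admissible $y\le d/2$ we have
\begin{equation}\label{dictionary}
\frac{|\Delta(\OO,y)|}{\mu_K(y)}\asymp\frac{|\epsilon(j)|}{q^jF(1/q)},\qquad\text{while}\qquad
\frac{\Theta_c(d,y)}{\mu_K(y)}\asymp q^{-j/2}\binom dj^{1/(L+c)}.
\end{equation}
We shall also use the function $\HH(a,b)=a\log a-b\log b-(a-b)\log(a-b)$. It is homogeneous of degree $1$, and $\log\binom ab=\HH(a,b)+O(\log(a+2))$ by Stirling's formula.

\subsection{The upper bound in Theorem \ref{thmA}}
For $\rho=1$ the following majorant is that of Carneiro and Vaaler \cite{CV}. Majorants of this kind were applied to $L$-functions in \cite{CS,CC,BCDGL,Florea}. We give a proof because we need the dependence of the coefficients on $\rho$.

\begin{lemma}\label{majorant}
Let $0<\rho\le1$ and let $N\ge1$ be an integer. There are numbers $c_n$ with $0\le c_n\le\frac{\rho^n}{n}-\frac{\rho^{2N-n}}{2N-n}$ such that, for all real $\theta$,
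\[\log|1-\rho e^{i\theta}|\le\frac{\log(1+\rho^N)}{N}-\sum_{n=1}^{N-1}c_n\cos n\theta.\]
\end{lemma}

\begin{proof}
For $0<r<1$ the Poisson kernel $\mathcal K_r(\theta)=(1-r^2)/|1-re^{i\theta}|^2$ satisfies
\[\mathcal K_r(\theta)\ge\mathcal K_r(\theta)\frac{|1-r^Ne^{iN\theta}|^2}{(1+r^N)^2}
=\frac{1-r^2}{(1+r^N)^2}\Big|\sum_{l=0}^{N-1}r^le^{il\theta}\Big|^2
=\sum_{|n|<N}\frac{r^{|n|}-r^{2N-|n|}}{(1+r^N)^2}e^{in\theta}.\]
Insert this into $\log|1-\rho e^{i\theta}|=\frac12\int_0^\rho(1-\mathcal K_r(\theta))\,dr/r$. The constant term becomes $\int_0^\rho r^{N-1}(1+r^N)^{-1}dr$, and we obtain the lemma with $c_n=\int_0^\rho(r^{n-1}-r^{2N-n-1})(1+r^N)^{-2}dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
We have $d^{1/3}\le j\le d/2$. Let $N=\lceil L\rceil$ and define $\rho$ by $\rho^N=j/(d-j)$, so that $q^{-1/3}\le\rho\le1$. The circle $|t|=\rho/\sqrt q$ lies in $|t|\ge q^{-5/6}$, and $(1-qt^2)W(t)=O(1)$ on it. Apply Lemma \ref{majorant} to each factor of $F$. Cauchy's estimate gives
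\[\log|\epsilon(j)|\le\frac j2\log q+\Big(\frac dN\log(1+\rho^N)-j\log\rho\Big)+\sum_{n<N}c_n|p_n|+O(1).\]
The expression in parentheses equals $\HH(d,j)/N$. For $n=N-l$ we have
\[c_n\le\frac{\rho^n}{n}\Big(1-\rho^{2l}\frac{N-l}{N+l}\Big)\le\frac{\rho^n}{n}\Big(2l\log\frac1\rho+\frac{2l}N\Big)\ll\rho^n\,\frac{l^2\log(d/j)}{N^2},\]
where we used $1/n\le(l+1)/N$. Since $\rho\sqrt q\ge q^{1/6}$ and $(\rho\sqrt q)^N\ll j$, Proposition \ref{factor} yields
\[\sum_{n<N}c_n|p_n|\ll\frac{j\log(d/j)}{N^2}\sum_{l\ge1}l^2q^{-l/6}\ll\frac1{L^2}\log\binom dj.\]
As $\log\binom dj\gg d^{1/3}$, terms of size $O(\log d)$ can be absorbed in this error. Hence
\[\log|\epsilon(j)|\le\frac j2\log q+\Big(\frac1L+O\Big(\frac1{L^2}\Big)\Big)\log\binom dj.\]
We conclude by \eqref{dictionary} and the estimate for $F(1/q)$.
\end{proof}

\subsection{The upper bound in Theorem \ref{thmC}}
Suppose first that $j\ge d^{1/3}$. Then $j=uL\asymp u\log u$. We also have $d^u=q^{j/2}$ and $\log\binom dj=j\log(d/j)+O(j)$. So, for fixed $c$ of either sign,
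\begin{equation}\label{overlap}
q^{-j/2}\binom dj^{1/(L+c)}=j^{-u}e^{O_c(u)}=(u\log u)^{-u}e^{O_c(u)}.
\end{equation}
In this range, each part of Theorem \ref{thmC} thus follows from the same part of Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
We may assume $2L\le j<d^{1/3}$. Put $\zeta(v)=Z(v/q)$. By Proposition \ref{factor}, for $|v|<\sqrt q$,
\begin{equation}\label{zeta}
\zeta(v)=\frac1{1-v^\kappa}\exp\Big(\sum_{n\ge1}\frac{\ell_n}{n}v^n\Big),\qquad|\ell_n|\ll\min\{1,q^{(L-n)/2}\},
\end{equation}
and $\beta:=\exp(\sum_n\ell_n/n)\asymp F(1/q)$. Let $\sum_{n\in\Z}\zeta_nv^n$ be the Laurent expansion of $\zeta$ in $|v|>1$. Define $\xi$ and $\lambda$ by $e^\xi=\lambda^L=3u\log u$. Then $\xi\ge1$ and $e^\xi/\xi\le3u$. For large $d$ we have $e^\xi\le\sqrt d$, that is, $\lambda\le q^{1/4}$.

For a function on $|v|=1$, let $\|\cdot\|$ be the sum of the absolute values of its Fourier coefficients. This norm is submultiplicative. We apply it to
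\[\zeta(\lambda v)=\zeta(v/\lambda)\cdot\frac{1-\lambda^{-\kappa}v^\kappa}{1-\lambda^\kappa v^\kappa}\cdot\exp\Big(\sum_{n\ge1}\frac{\ell_n}{n}(\lambda^n-\lambda^{-n})v^n\Big).\]
The Taylor coefficients of $\zeta$ are non-negative, so the first factor has norm $\zeta(1/\lambda)\le\zeta(e^{-1/L})$. This is $O(L\beta)$, because $\sum_n|\ell_n|(1-e^{-n/L})/n\le L^{-1}\sum_n|\ell_n|\ll1$. With $b=\lambda^{-\kappa}$, the second factor is $b^2-(1-b^2)\sum_{n\ge1}b^nv^{-\kappa n}$, of norm at most $3$. For the third factor, we split the sum at $L/2$ and $L$ and find
\[\sum_{n\ge1}\frac{|\ell_n|}{n}(\lambda^n-\lambda^{-n})\ll\xi e^{\xi/2}+\frac{e^\xi}{\xi}+\frac{e^\xi}{L}\ll\frac{e^\xi}{\xi}\ll u.\]
Altogether,
\begin{equation}\label{wiener}
\sum_{n\in\Z}|\zeta_n|\lambda^n\le L\beta\,e^{O(u)}.
\end{equation}

To remove the factor $L$ we differentiate. In $1<|v|<\sqrt q$, \eqref{zeta} gives
\[v\zeta'(v)=\zeta(v)\Big(-\kappa\sum_{n\ge0}v^{-\kappa n}+\sum_{n\ge1}\ell_nv^n\Big).\]
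On $|v|=\lambda$, every term inside the parentheses is $O(\lambda^L)=e^{O(u)}$. Comparing coefficients and using \eqref{wiener}, we get $|n\zeta_n|\lambda^n\le L\beta e^{O(u)}$ for all $n$. Since $j-2\ge L$, it follows that
\[|\epsilon(j)|=q^j|\zeta_j-q^{-1}\zeta_{j-2}|\le q^j\beta\,\lambda^{-j}e^{O(u)}=q^j\beta\,(u\log u)^{-u}e^{O(u)}.\]
Now apply \eqref{dictionary}.
\end{proof}

\section{The case of fundamental discriminant}\label{Sfund}

The lower bounds in Theorems \ref{thmA} and \ref{thmB} both come from one binomial coefficient. Let $m\asymp\log d$, and let $0\le i\le r$ be integers with $r=d/(2m)+O(1)$ and $i=j/(2m)+O(1)$. Changing the arguments of $\HH(r,i)$ by $O(1)$ changes its value by $O(\log d)$. By homogeneity, $\HH(r,i)=\HH(d,j)/(2m)+O(\log d)$, and so
\begin{equation}\label{binomial}
\binom riq^{-mi}=d^{O(1)}\,q^{-j/2}\binom dj^{1/(2m)}.
\end{equation}

\begin{lemma}\label{maximal}
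Let $K$ be as in Theorem \ref{thmB}, with $m\ge4$. Then $K$ has genus $g=\lfloor Q/2\rfloor$, the number $r=g/m$ is an integer, and the polynomial $F$ of $\OO_K$ is $(1+Qt^{2m})^r$.
\end{lemma}

\begin{proof}
For odd $q$ the double cover of $\mathbb P^1$ has $Q+1$ branch points, all rational over $\F_{Q^2}$. For even $q$ it has one branch point, at which the right-hand side of the equation has a pole of odd order $Q+1$. This gives the genus. For $T\in\F_{Q^2}$, the elements $T^Q+T$ and $T^{Q+1}$ lie in $\F_Q$, and so does $\nu$. Every quadratic equation over $\F_Q$ splits over $\F_{Q^2}$, so every unbranched point of $\mathbb P^1(\F_{Q^2})$ has two rational preimages. The curve thus has $2(Q^2+1)-(Q+1)$ points over $\F_{Q^2}$ for odd $q$, and $2(Q^2+1)-1$ for even $q$. In both cases this number is $Q^2+1+2gQ$.

It follows that all $2g$ Frobenius eigenvalues $\sqrt q\,\alpha_i$ are roots of $X^{2m}+Q$. For $n$ a power of $2$, the polynomial $X^n-a$ is irreducible over $\Q$ if $a$ is neither a square nor $-4$ times a fourth power \cite[Chapter VI, Theorem 9.1]{Lang}. This applies to $a=-Q$, because $Q$ is a fourth power and $4$ is not. The characteristic polynomial of Frobenius has rational coefficients, so it is a power of $X^{2m}+Q$.
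\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $(1-qt^2)W(t)=\sum_n\epsilon_0(n)t^n$ in $|t|>1/q$. In the ramified and inert cases, respectively, this series is
\[t+q^{-1}-(1-q^{-1})\sum_{n<0}q^nt^n,\qquad t^2+(1+q^{-1})t+q^{-2}-(1-q^{-2})\sum_{n<0}q^nt^n.\]
Let $d_0\in\{1,2\}$ be its degree. Then $|\epsilon_0(n)|\asymp q^n$ for every $n\le d_0$. By Lemma \ref{maximal},
\[\epsilon(j)=\sum_{i\ge i_0}\binom riQ^i\epsilon_0(j-2mi),\qquad i_0=\Big\lceil\frac{j-d_0}{2m}\Big\rceil,\]
where $0\le i_0\le r$. The term of index $i$ has absolute value $\asymp q^j\binom riQ^{-i}$. On passing from $i$ to $i+1$, this quantity is multiplied by at most $r/Q\le1/(2m)$. For large $m$ the first term therefore dominates, and $|\epsilon(j)|\asymp q^j\binom r{i_0}q^{-mi_0}$.

We have $F(1/q)=(1+1/Q)^r\asymp1$. Also $d=Q+O(1)$, so $2m=L+O(1/d)$ and $\binom dj^{1/(2m)}\asymp\binom dj^{1/L}$. The theorem follows from \eqref{dictionary} and \eqref{binomial}.
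\end{proof}

\begin{remark}
For odd $q$ and $D=T^Q+T$, the Dirichlet $L$-function of $\chi_D=\left(\frac D\cdot\right)$ is $F(q^{-s})$. Hence $\log L(\frac12,\chi_D)=r\log2=\frac{\log2}{2}\cdot\frac{d-1}{\log_qd}$. So the constant $\frac{\log 2}{2}$ in the Lindel\"of bound of \cite{BCDGL,Florea} is attained as well.
\end{remark}

\section{General discriminant}\label{Sgen}

In this section we fix a separable $K$ and prove Theorems \ref{thmA}(2) and \ref{thmC}(2). Put $d_0=d(\OO_K)$. There is $n_0$ such that, for every odd $n\ge n_0$, at least $q^n/(3n)$ primes of degree $n$ are inert in $K$. For $\kappa=1$ this follows from the Chebotarev density theorem \cite[Chapter 9]{Rosen}. For $\kappa=2$ every prime of odd degree is inert.

Write $(1-qt^2)Z_{\OO_K}(t)=\sum_n\epsilon_K(n)t^n$ in $|t|>1/q$. There is $c_K>0$ such that, for $n\in\kappa\Z$,
\begin{equation}\label{tails}
\epsilon_K(n)=0\quad(n>d_0),\qquad\epsilon_K(n)=-c_Kq^n\quad(n<0).
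\end{equation}
For $\kappa=1$ this is Proposition \ref{laurent}. For $\kappa=2$ it is read off from $(1-qt^2)/(1-q^2t^2)$.

\subsection{Comparison of three conductors}

\begin{proposition}\label{three}
There is an odd integer $B=B(K)\ge1$ with the following property. Let $d\equiv d_0\pmod2$, and let $m>8B+d_0$ be an odd multiple of $B$. Let $\PP$ be a set of inert primes whose degrees are multiples of $B$ and at most $m$. Suppose that
\[\sum_{P\in\PP}\deg P\le\frac d2-3m,\qquad\sum_{P\in\PP}\frac1{|P|}\le1.\]
Then for every admissible $y\le d/2$ there is an order $\OO\subseteq K$ of degree $d$ with
\[\frac{|\Delta(\OO,y)|}{\mu_K(y)}\gg\sum_{2\deg a>j}\frac1{|a|},\]
where $a$ runs over the products of distinct elements of $\PP$.
\end{proposition}

\begin{proof}
We take $B$ odd and large in terms of $d_0$ and $n_0$. The conductor must have degree $(d-d_0)/2$. Choose an even $\tau\in[2B,4B)$ congruent to this number modulo $B$. Then
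\[\frac{d-d_0}2-\tau-\sum_{P\in\PP}\deg P\]
is a multiple of $B$ that exceeds $2m+4B$. It is either an odd multiple of $B$, or the sum of $m+2B$ and a larger odd multiple of $B$. So, by adjoining one or two inert primes of degree greater than $m$ to $\PP$, we obtain a square-free product $f_1$ of inert primes with $\deg f_1=(d-d_0)/2-\tau$, all of whose divisors have degree divisible by $B$. Put
\[S(n)=\sum_{a\mid f_1,\ 2\deg a>n}\frac1{|a|},\]
where $a$ is monic. It suffices to prove the lower bound with $S(j)$ on the right.

By Lemma \ref{local}(3), the Laurent coefficients for the conductor $f_1$ are
\[\epsilon_1(n)=\sum_{a\mid f_1}|a|\,\epsilon_K(n-2\deg a).\]
Suppose that $n\in\kappa\Z$ and that the residue of $n$ modulo $2B$ lies in the open interval $(d_0,2B)$. Then no argument $n-2\deg a$ lies in $[0,d_0]$, and \eqref{tails} gives
\begin{equation}\label{sign}
\epsilon_1(n)=-c_Kq^nS(n).
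\end{equation}

Choose an odd integer $s$ with $n_0+2\le s<B-2$ such that
\begin{itemize}
\item the residues of $j-2s$ and $j-2\tau+2s$ modulo $2B$ lie in $[d_0+5,2B-5]$;
\item none of $\tau-s-2$, $\tau-s$, $\tau-s+2$ is divisible by $B$.
\end{itemize}
The number of $s\in[1,B]$ excluded by these conditions is bounded in terms of $d_0$ and $n_0$ alone, so a choice is possible. For each $s'\in\{s-2,s,s+2\}$, pick inert primes $P'$ and $P''$ of the odd degrees $s'<B$ and $\tau-s'>B$. They are distinct and do not divide $f_1$. The order of conductor $f_1P'P''$ has degree $d$, and by Lemma \ref{local}(3) its $j$-th Laurent coefficient is
\[X_{s'}=\epsilon_1(j)+q^\tau\epsilon_1(j-2\tau)+q^{s'}\epsilon_1(j-2s')+q^{\tau-s'}\epsilon_1(j-2\tau+2s').\]
The first two terms do not depend on $s'$. Formula \eqref{sign} applies to the other two, and $S$ is constant between consecutive multiples of $2B$. So their sum is
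\[-c_Kq^j\big(q^{-s'}S(j-2s)+q^{s'-\tau}S(j-2\tau+2s)\big).\]
Taking the second difference, we obtain
\[|X_{s-2}-2X_s+X_{s+2}|=c_K(q-q^{-1})^2q^j\big(q^{-s}S(j-2s)+q^{s-\tau}S(j-2\tau+2s)\big)\gg q^jS(j),\]
because $S$ is non-negative and non-increasing. Hence one of the three orders has $|\epsilon(j)|\gg q^jS(j)$. For each of them, $F(1/q)\asymp\prod_{P\mid f_1P'P''}(1+|P|^{-1})\asymp1$. We conclude by \eqref{dictionary}.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $m$ be the least odd multiple of $B$ with $q^m\ge2d$, so that $2m=L+O(1)$. Put $r=\lfloor d/(2m)\rfloor-3$. Since $r\le q^m/(4m)$, we can take for $\PP$ a set of $r$ inert primes of degree $m$, and the hypotheses of Proposition \ref{three} hold. Keep only the products of $i=\lfloor j/(2m)\rfloor+1$ primes. By \eqref{binomial}, we obtain an order of degree $d$ with
\[\frac{|\Delta(\OO,y)|}{\mu_K(y)}\gg\binom riq^{-mi}=d^{O(1)}q^{-j/2}\binom dj^{1/(2m)}.\]
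As $\log\binom dj\gg d^{1/3}$, the factor $d^{O(1)}$ and all implied constants can be removed at the cost of replacing $2m$ by $2m+1$. Now use \eqref{dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
By \eqref{overlap} we may assume $j<d^{1/3}$. Let $m$ be the largest odd multiple of $B$ with $q^m\le d/8$, so that again $2m=L+O(1)$. Put $\delta=1/(4\log u)<2/5$. Let $\PP$ consist of all inert primes whose degree is an odd multiple of $B$ in $[(1-\delta)m,m]$. The sum of their degrees is at most $2q^m\le d/4$. At least $\delta m/(2B)$ degrees occur, and so $\sigma=\sum_{P\in\PP}|P|^{-1}$ satisfies
\[\frac{\delta}{6B}\le\sigma\le\sum_{3m/5\le n\le m}\frac1n\le1.\]
Thus Proposition \ref{three} applies. Let
\[i=\Big\lfloor\frac{j}{2(1-\delta)m}\Big\rfloor+1=u+O\Big(\frac u{\log u}\Big).\]
Every product $a$ of $i$ elements of $\PP$ has $2\deg a>j$. Moreover, $i\max_{P\in\PP}|P|^{-1}\ll d^{1/3-3/5}$, which is less than $\sigma/2$ for large $d$. Choosing $i$ distinct primes one after another, we find an order of degree $d$ with
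\[\frac{|\Delta(\OO,y)|}{\mu_K(y)}\gg\frac{(\sigma/2)^i}{i!}\ge\Big(\frac{\sigma}{2i}\Big)^i\ge(u\log u)^{-u}e^{-O(u)}.\]
This proves (2).

It remains to deduce the last assertion of Theorem \ref{thmC}. If $\omega(d)\to\infty$, then $u\to\infty$ uniformly in the stated range, and (1) gives the asymptotic formula. Otherwise, for infinitely many $d$ of one parity, the range contains a height with $j$ even and with $u\ge2$ bounded. By (2), applied to any separable $K$ with $d(\OO_K)$ of that parity, the relative error does not tend to $0$ uniformly.
\end{proof}

\end{document}
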